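\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{case}{Case}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{A short proof of the $tK_m$-goodness of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:}
Zhang and Chen proved that for all $m\ge 2$ and $t\ge 1$ there is a constant $c>0$ such that
\[
r(G,tK_m)=(n-1)(m-1)+t
\]
for every connected graph $G$ of large order $n$ and size $n+k-2$ with $1\le k\le cn^{\frac{2}{m-1}}$. We give a short, self-contained proof. Their trichotomy and double induction are replaced by one lemma, which finds a blue book whose spine avoids a prescribed set of vertices. The proof does not rely on the known results for $t=1$ or for stars, and it gives $c=(5mt)^{-4}$ with no further condition on $n$.
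\end{quote}

\section{Introduction}

How large must a complete graph be if every red-blue coloring of its edges is to contain a given sparse graph in red or $t$ disjoint copies of $K_m$ in blue? For graphs $G$ and $H$, the least $N$ for which every coloring of $K_N$ has a red $G$ or a blue $H$ is the \emph{Ramsey number} $r(G,H)$. The question thus asks for $r(G,tK_m)$.

A construction of Burr~\cite{Burr1981} gives a lower bound. Let $G$ be connected and of order $n\ge t$. Take $m-1$ red cliques of order $n-1$ and one of order $t-1$, and color the edges between different cliques blue. There is no red $G$, and every blue $K_m$ meets the last clique. Hence
\begin{equation}\label{lower}
r(G,tK_m)\ge (n-1)(m-1)+t\,,
\end{equation}
and $G$ is called \emph{$tK_m$-good} when this bound is attained.

Chv\'atal~\cite{Chvatal1977} showed that every tree is $K_m$-good. Burr, Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{Burr1980} extended this, for $m\ge3$, to large connected graphs with at most $n+\varepsilon(m)n^{\frac{2}{m-1}}$ edges. In another direction, Luo and Peng~\cite{Luo2023} showed that large trees are $tK_m$-good. The following theorem contains both extensions.

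\begin{theorem}[Zhang and Chen~\cite{ZC}]\label{ZCthm}
To each $m\ge 2$ and $t\ge 1$ there corresponds a constant $c>0$ such that, for all sufficiently large $n$, every connected graph of order $n$ and size $n+k-2$ with $1\le k\le cn^{\frac{2}{m-1}}$ is $tK_m$-good.
\end{theorem}

The proof in~\cite{ZC} is a double induction on $m$ and $t$ that takes the theorem of~\cite{Burr1980} as a base case. It rests on a trichotomy: $G$ has a long \emph{suspended path} (a path whose internal vertices have degree $2$ in $G$), or many independent pendant edges, or many pendant edges at one vertex. The first alternative is handled by a path extension lemma and the second by Hall's theorem. The third needs the Ramsey number of a star versus $tK_m$ and an embedding in several stages. Huang, Zhang, and Chen~\cite{HZCbooks} later used the same three cases for disjoint books.

In this paper we give a simpler proof of Theorem~\ref{ZCthm}, in the following explicit form. The constant has not been optimized.

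\begin{theorem}\label{main}
Let $m\ge 2$ and $t\ge 1$, and let $G$ be a connected graph of order $n$ and size $n+k-2$, where $1\le k\le (5mt)^{-4}n^{\frac{2}{m-1}}$. Then
\[
r(G,tK_m)=(n-1)(m-1)+t\,.
\]
\end{theorem}

The idea is to run the induction on books in place of disjoint cliques. For $j\ge 0$, the \emph{book} $B_j$ consists of a clique of order $j$, its \emph{spine}, and $t$ further vertices, its \emph{pages}, each adjacent to the whole spine. The number $t$ is fixed throughout the paper.

\begin{lemma}\label{book}
Let $m\ge 3$, let $G$ be as in Theorem~\ref{main}, and let $0\le j\le m-1$. Suppose that $N\ge (n-1)j+t$ and that $K_N$ is colored with no red $G$. Then for every set $S$ of at most $2mt$ vertices there is a blue $B_j$ whose spine is disjoint from $S$.
\end{lemma}

The pages are allowed to lie in $S$, which is why no extra vertices are needed to avoid $S$. Applying the lemma $t$ times gives a blue $tK_m$ directly, with no induction on $t$. In the proof of the lemma, every vertex outside $S$ turns out to have red degree at least $n-1$. Leaves can therefore be embedded greedily however they are distributed, and the matching and star cases disappear. The only result that we use without proof is Tur\'an's theorem, for $m=2$.

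Several ingredients come from earlier work. Reducing a sparse graph by deleting leaves and shortening suspended paths goes back to Burr et al.~\cite{Burr1980,Burr1982}, and the reduced graph is also embedded away from a reserved set in~\cite{ZC}. We lengthen paths by the argument of Bondy and Erd\H{o}s~\cite{Bondy1973} that underlies the path extension lemma of~\cite{Erdos1985}. The closest results to Lemma~\ref{book} are due to Huang, Zhang, and Chen, who proved its cases $S=\emptyset$, $j=1$~\cite{HZCstars} and $S=\emptyset$, $j=2$~\cite{HZCbooks} with different constants. What we add is the restriction on the spine, and the observation that this restriction both survives the induction and yields $tK_m$.

Section~\ref{section2} bounds the Ramsey number of an arbitrary graph versus a book. Lemma~\ref{book} is proved in Section~\ref{section3}, the case $m=2$ is treated in Section~\ref{section4}, and Theorem~\ref{main} is deduced in Section~\ref{section5}.

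All graphs are finite and simple, and a \emph{leaf} is a vertex of degree $1$. We write $|H|$ for the order of $H$, $e(H)$ for its size, and $w(H)=|H|+2e(H)$. A coloring always means a red-blue coloring of the edges.

\section{An upper bound for $r(H,B_j)$}\label{section2}

For $t=1$, the next bound is due to Burr et al.~\cite{Burr1980}. The usual minimum-degree argument extends to books; it was carried out for $j=2$ in~\cite{HZCbooks}.

\begin{lemma}\label{upper}
For every graph $H$ and every $j\ge 2$, we have $r(H,B_j)\le t\,w(H)^{j/2}$.
\end{lemma}

\begin{proof}
Write $h=|H|$ and $w=w(H)$. We prove the bound, together with $r(H,B_1)\le th$, by induction on $h+j$. Both are trivial for $h=1$. Let $h\ge2$ and $j\ge 1$, and let $v$ be a vertex of minimum degree $\delta$ in $H$. Then
\begin{equation}\label{rec}
r(H,B_j)\le\max\bigl\{r(H-v,B_j),\ h+\delta\,(r(H,B_{j-1})-1)\bigr\}\,.
\end{equation}
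Indeed, suppose that a coloring on this many vertices has no red $H$ and no blue $B_j$. It contains a red $H-v$, and each vertex outside this copy sends a blue edge to one of the $\delta$ vertices representing the neighbors of $v$. One of these vertices therefore has at least $r(H,B_{j-1})$ blue neighbors. Together with a blue $B_{j-1}$ among them it forms a blue $B_j$, a contradiction.

The first term in~\eqref{rec} satisfies the required bound by induction. Since $r(H,B_0)\le t$ and $(\delta+1)^2\le(\delta+1)h\le w$, the second term is at most
\begin{align*}
h+\delta(t-1)&\le th &&\text{if } j=1,\\
h+\delta th&\le tw &&\text{if } j=2,\\
h+\delta tw^{(j-1)/2}&\le(\delta+1)tw^{(j-1)/2}\le tw^{j/2} &&\text{if } j\ge 3.\qedhere
\end{align*}
\end{proof}

\section{The book lemma for sparse graphs}\label{section3}

We need a crude form of the leaf count in~\cite{Burr1982}; sharper forms appear in~\cite{FanLin,ZC}.

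\begin{lemma}\label{count}
Let $H$ be a connected graph with $e(H)=|H|+k-2$. If $H$ has fewer than $s$ leaves and no suspended path of order $q$, then $|H|\le q(3k+2s)$.
\end{lemma}

\begin{proof}
This is clear if $H$ is a single vertex or a cycle. Otherwise, let $D$ be the set of vertices whose degree is not $2$, so that $\sum_{v\in D}(d(v)-2)=2k-4$. Each leaf contributes $-1$ to this sum and each other vertex of $D$ contributes at least $1$. Hence $|D|\le 2k+2s$. Every component of $H-D$ is a path of order less than $q$ that sends exactly two edges to $D$, so there are at most $\frac12\sum_{v\in D}d(v)=|D|+k-2$ components. Thus
\[
|H|\le |D|+(q-1)(|D|+k-2)\le q(|D|+k)\le q(3k+2s)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{book}]
Put $s=2mt$. Starting from $G_0=G$, obtain $G_{i+1}$ from $G_i$ by one of the following operations, for as long as one is available:
\begin{enumerate}[(a)]
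\item delete $s$ leaves;
\item shorten a suspended path of order $4s^2$ by $s$ vertices, keeping its ends.
\end{enumerate}
Each $G_i$ is connected, with $|G_i|=n-is$ and $e(G_i)=|G_i|+k-2$. Let $G_p$ be the last graph. By Lemma~\ref{count}, $|G_p|\le 4s^2(3k+2s)\le 12s^3k$, so $w(G_p)=3|G_p|+2k-4\le 37s^3k$. Since $m\ge 3$ and $37s^4\le(5mt)^4$, Lemma~\ref{upper} gives
\begin{equation}\label{core}
r(G_p,B_{m-1})+s\le t(37s^3k)^{\frac{m-1}{2}}+s\le(37s^4k)^{\frac{m-1}{2}}\le n\,.
\end{equation}

We now use induction on $j$, with $G$ and $m$ fixed. For $j=0$, any $t$ vertices form the required book. Let $j\ge 1$, and suppose that the spine of every blue $B_j$ meets $S$. We shall find a red $G$.

As $B_j\subseteq B_{m-1}$, there is no blue $B_{m-1}$ in $K_N-S$. This has two consequences. First, $K_N$ has no blue $K_{2s}$, because $|S|\le s$ and $|B_{m-1}|\le s$. Second, $K_N-S$ contains a red $G_p$, by~\eqref{core} and $N\ge n$. We enlarge this copy by means of the following claim.

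\begin{claim}\label{dominate}
For every set $X$ of at most $n-1$ vertices there is a set $Y$ of at most $s$ vertices, disjoint from $X$, such that every vertex of $X\setminus S$ has a red neighbor in $Y$.
\end{claim}

\begin{proof}
There are at least $(n-1)(j-1)+t$ vertices outside $X$. By induction, $K_N-X$ contains a blue $B_{j-1}$ whose spine avoids $S$. Let $Y$ be its vertex set, so that $|Y|=j-1+t\le s$. A vertex of $X\setminus S$ with no red neighbor in $Y$ could be added to the spine, giving a blue $B_j$ whose spine avoids $S$.
\end{proof}

For $i=p-1,\dots,0$ in turn, suppose that we have a red $G_{i+1}$ disjoint from $S$. Let $T=S$ if $i\ge 1$ and $T=\emptyset$ if $i=0$, so that $|G_i|+|T|\le n$. We turn our copy into a red $G_i$ disjoint from $T$ by adding $s$ vertices, one at a time. Before each addition, let $X$ consist of $T$ and the vertices of the current copy. Then $|X|\le n-1$, and we take the new vertex from the set $Y$ given by Claim~\ref{dominate}.

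\begin{case}
$G_{i+1}$ was obtained by deleting leaves.
\end{case}

The next leaf must be attached to a vertex of the copy of $G_{i+1}$. That vertex lies in $X\setminus S$, so it has a red neighbor in $Y$, which we use as the leaf.

\begin{case}
$G_{i+1}$ was obtained by shortening a suspended path.
\end{case}

Let $x_1x_2\cdots x_\ell$ be this path in the current copy, where $\ell\ge 4s^2-s$. At least $\ell-1-s\ge 2s^2$ of the vertices $x_1,\dots,x_{\ell-1}$ lie in $X\setminus S$, so some $y\in Y$ is joined in red to $2s$ of them. The successors of these $2s$ vertices on the path do not form a blue clique. Hence there are $a<b<\ell$ such that $yx_a$, $yx_b$, and $x_{a+1}x_{b+1}$ are red. We replace the path by the red path
\[
x_1\cdots x_a\;y\;x_b\cdots x_{a+1}\;x_{b+1}\cdots x_\ell\,,
\]
which has the same ends and one more vertex. Since the path is suspended in the copy, no other edge of the copy is affected.

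\medskip
The process ends with a red $G_0=G$, a contradiction.
\end{proof}

\section{Additional lemmas}\label{section4}

When $m=2$, the graph $G$ may have quadratically many edges. As in~\cite{ZC}, we then cover the blue edges by an independent set of $G$, which is supplied by the following form of Tur\'an's theorem.

\begin{lemma}[Tur\'an~\cite{Turan1941}]\label{Turan}
Every graph $G$ of order $n$ has an independent set of at least $n^2/(n+2e(G))$ vertices.
\end{lemma}

\begin{lemma}\label{mequals2}
If $G$ has order $n$ and size $n+k-2$, where $1\le k\le(10t)^{-4}n^2$, then $r(G,tK_2)\le n+t-1$.
\end{lemma}

\begin{proof}
We have $n\ge 100t^2$, so $n+2e(G)\le 3n+2k\le n^2/(4t^2)$. By Lemma~\ref{Turan}, $G$ has an independent set $I$ of $4t^2$ vertices.

Consider a coloring of $K_{n+t-1}$ with no blue $tK_2$. At most $t-1$ vertices have blue degree at least $2t$, since $t$ such vertices could be matched greedily to $t$ other vertices. We can therefore choose $n$ vertices of blue degree less than $2t$, and we restrict the coloring to them. A maximal blue matching in this $K_n$ covers fewer than $2t$ vertices, and each end of a blue edge is a blue neighbor of a covered vertex. So the blue edges have fewer than $4t^2$ ends in total. Map $V(G)$ bijectively to $V(K_n)$ so that the image of $I$ contains all these ends. Every edge of $G$ is then mapped to a red edge.
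\end{proof}

\section{Proof of Theorem~\ref{main}}\label{section5}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypothesis implies $n\ge(5mt)^2\ge t$, so the lower bound is~\eqref{lower}. For $m=2$, the upper bound is Lemma~\ref{mequals2}. Let $m\ge 3$ and $N=(n-1)(m-1)+t$, and suppose that $K_N$ is colored with no red $G$ and no blue $tK_m$.

Let $A$ be the vertex set of a maximal family of disjoint blue copies of $K_m$. Then $|A|\le m(t-1)$, and every blue $K_m$ meets $A$. Apply Lemma~\ref{book} with $j=m-1$ a total of $t$ times, each time letting $S$ consist of $A$ and the spines already found. This is allowed because $|S|\le m(t-1)+(m-1)(t-1)\le 2mt$. We obtain $t$ blue copies of $B_{m-1}$ whose spines $Q_1,\dots,Q_t$ are disjoint from one another and from $A$.

A page forms a blue $K_m$ with its spine, so all the pages lie in $A$. Each book has $t$ pages, so we can choose distinct vertices $y_1,\dots,y_t\in A$ such that $y_i$ is a page of the $i$th book. The sets $Q_i\cup\{y_i\}$ then form a blue $tK_m$, a contradiction.
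\end{proof}

\end{document}
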